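\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\Ind{\operatorname{Ind}}
\def\Dist{\operatorname{Dist}}
\def\ad{\operatorname{ad}}
\def\id{\operatorname{id}}
\def\tr{\operatorname{tr}}
\def\str{\operatorname{str}}
\def\rad{\operatorname{rad}}
\def\soc{\operatorname{soc}}
\def\UU{\mathcal{U}}
\def\b{\mathfrak{b}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\k{\mathfrak{k}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\ol{\overline}
\def\sub{\subseteq}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A trace identity for the ghost element]{A trace identity for the ghost element, and projectivity over quasireductive supergroups}
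\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sherman proved, using ghost distributions on supersymmetric spaces, that projectivity of the irreducible modules of a quasireductive supergroup is decided by one polynomial in the highest weight. We give a short algebraic proof of this theorem, including its degree bound. The geometry and the branching theory are replaced by an identity between two ordinary traces. The same identity proves Sherman's conjecture on how Gorelik's ghost element acts on indecomposable modules.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Let $G$ be a connected quasireductive supergroup over an algebraically closed field $k$ of characteristic zero, and let $\g$ be its Lie superalgebra. When $\g$ is basic classical, Kac's theory of typical weights \cite{Kac} describes the projective irreducible modules by the nonvanishing of a product of linear forms. In \cite{Gor}, Gorelik showed that this product is the Harish-Chandra image of an element $T_\g\in\UU\g$, which generalizes the Casimir's ghost of \cite{ABF}. Sherman \cite{She} then proved that a polynomial criterion exists for every $G$.

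\subsection{The projectivity polynomial}
Our aim is a short proof of the following result, which is Theorem 1.4 of \cite{She}.

\begin{thm}\label{main}
Let $\h\sub\g$ be a Cartan subalgebra, and let $B$ be a Borel subgroup whose Lie superalgebra $\b$ contains $\h$. There is a polynomial $p_{G,B}\in S(\h_{\ol0})$ of degree at most $\dim\b_{\ol1}$ such that, for every $B$-dominant weight $\lambda$, the irreducible module $L_B(\lambda)$ is projective exactly when $p_{G,B}(\lambda)\neq0$.
\end{thm}

As in \cite{She}, we allow $\h_{\ol1}\neq0$, we allow $\Lambda^{top}\g_{\ol1}$ to be nontrivial, and $p_{G,B}$ may be zero.

The proof in \cite{She}, which is the only one we know in this generality, draws on Sections 4--9 of that paper. Koszul's induced superspaces are used to describe the distributions on $G\times G/G$, and these give a branching theorem for a twisted diagonal subgroup. Projectivity is then extracted from the socle of $k[G]$, an embedding of injective hulls, and an analysis of extensions.

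We keep the element $T_\g$ and the polynomial, but need none of these steps. By construction, $T_\g$ results from letting a certain $v_\g\in\UU\g$ act on $1$ by the twisted adjoint action. Our observation is that if $v_\g$ is written in antisymmetrized monomials, then for any module $M$
\[
\tr(T_\g f)=\tr(v_\g\cdot f)\qquad\text{for all }f\in\End(M).
\]
Here $\tr$ is the ordinary trace, and the dot is the usual adjoint action. If $M\neq 0$ is projective, then $\id_M=v_\g\cdot f$ for some $f$. The right side is then $\dim M\neq0$, so $T_\g$ does not annihilate $M$. The converse for simple modules takes a few lines, and what remains is to evaluate $T_\g$ on a highest weight space. The inputs are the PBW theorem, complete reducibility for $G_0$, and the existence of highest weights.

\subsection{The operator $T_\g$ on indecomposable modules}
The identity does not require $M$ to be simple, and so it also settles Conjecture 1.7 of \cite{She}, in the longer form stated in Section 9 there. The case where $G_0$ is a central torus was proved in \cite{GSS}.

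\begin{thm}\label{indec}
The element $T_\g$ annihilates every indecomposable $G$-module which is not projective. On an indecomposable projective module $P$, its kernel is $\rad P$ and its image is $\soc P$.
\end{thm}

\subsection{Supersymmetric spaces}
The theory in \cite{She} rests on its Theorem 1.1, which describes $\Dist(G/K,eK)$ as an induced module. We do not use that theorem, but Section \ref{sec_symm} gives a direct proof of it as well. We do not treat the branching theorem for general pairs or the full ghost centre.

\subsection{Relation to earlier work}
The twisted action, the elements $v_\g$ and $T_\g$, and the use of the parity operator to pass between the two adjoint actions come from \cite{Gor}. Lemma \ref{v} is a known consequence of $\UU\g$ being a Frobenius extension of $\UU\g_{\ol0}$ (see \cite{BF,Gor,SZ}), and we include its short proof. Symmetrized expressions for $v_\g$ are studied in \cite{DP}. The Clifford algebra computation in Lemma \ref{clifford} is close to those of \cite{GSS}.

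Writing the identity of a projective module as a relative trace is Higman's criterion \cite{Hig}. Taking a trace afterwards is how Schur elements detect projectivity over a finite-dimensional symmetric algebra; see \cite[Ch.~7]{GP}, and \cite{Shi} for superalgebras. What we add is Lemma \ref{trace}, which makes this classical argument available for $T_\g$, together with the one-sided degree count of Lemma \ref{degree}.

\subsection{Outline of paper}
Section 2 fixes notation. Sections 3 and 4 contain the whole proof of Theorem \ref{main}. Section 5 proves Theorem \ref{indec}, and Section 6 concerns supersymmetric spaces.

\section{Preliminaries}

\subsection{Representations}
Until Section \ref{sec_symm}, modules are finite-dimensional $G$-modules and morphisms are even. We write $\End(M)$ for all linear endomorphisms of $M$, and $\dim M$ for the total dimension. Since $G$ is connected, submodules and morphisms can be tested on $\g$. We use the same symbol for an element of $\UU\g$ and the operator by which it acts. Put
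\[
Q=\UU\g/\UU\g\,\g_{\ol0}=\Ind_{\g_{\ol0}}^{\g}k .
\]
This is a $G$-module, and morphisms $Q\to N$ correspond to even $\g_{\ol0}$-invariant vectors of $N$. Hence $\Hom_G(Q\otimes M,N)=\Hom_{G_0}(M,N)$. As $G_0$ is reductive, $Q\otimes M$ is projective for every $M$.

\subsection{Highest weights}
Recall that $\h$ is the centralizer in $\g$ of a Cartan subalgebra $\h_{\ol0}$ of $\g_{\ol0}$. The choice of $B$ gives $\g=\n^-\oplus\h\oplus\n$ with $\b=\h\oplus\n$. The highest weight space $L_\lambda\neq0$ of $L=L_B(\lambda)$ is an $\h$-module killed by $\n$, and $L=L_\lambda\oplus\n^-L$. Let
\[
HC:\UU\g\to\UU\h
\]
be the projection along $\n^-\UU\g+\UU\g\,\n$. It is an even map of $\UU\h$-bimodules, and
\begin{equation}\label{hc}
aw-HC(a)w\in\n^-L\qquad(a\in\UU\g,\ w\in L_\lambda).
\end{equation}

\subsection{Two adjoint actions}
For homogeneous $x\in\g$, $f\in\End(M)$ and $a\in\UU\g$, set
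\[
x\cdot f=xf-(-1)^{\ol x\,\ol f}fx,\qquad x*a=xa-(-1)^{\ol x(\ol a+1)}ax .
\]
These are the adjoint action on $\End(M)$ and the twisted adjoint action on $\UU\g$. We extend both to actions of $\UU\g$. Let $\delta\in\End(M)$ be the parity operator. Since $\delta x=(-1)^{\ol x}x\delta$, we have
\begin{equation}\label{delta}
x\cdot(a\delta)=(x*a)\delta .
\end{equation}

\section{The operator $T_\g$ and projectivity}

\subsection{The element $v_\g$}
Fix a basis $x_1,\dots,x_n$ of $\g_{\ol1}$ which is a union of bases of $\n^-_{\ol1}$, $\h_{\ol1}$ and $\n_{\ol1}$. For $I=\{i_1<\dots<i_r\}$ put
\[
x_I=x_{i_1}\cdots x_{i_r},\qquad
\hat x_I=\frac1{r!}\sum_{\sigma\in S_r}\operatorname{sgn}(\sigma)\,x_{i_{\sigma(1)}}\cdots x_{i_{\sigma(r)}} .
\]
By PBW, filtering $Q$ by the number of odd factors gives $\operatorname{gr}Q=\Lambda\g_{\ol1}$. So either family projects to a basis of $Q$.

The form $x\mapsto-\str(\ad x)$ vanishes on $\g_{\ol1}$ and on $[\g,\g]$, so it extends to an algebra homomorphism $\chi:\UU\g\to k$. Because $\g_{\ol0}$ is reductive, $\chi|_{\g_{\ol0}}$ is the character of $\Lambda^n\g_{\ol1}$.

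\begin{lemma}\label{v}
There is a linear combination $v_\g$ of the $\hat x_I$ with $|I|\equiv n\pmod 2$ whose image $\ol v\in Q$ has top coefficient $1$ and satisfies $x\ol v=\chi(x)\ol v$ for all $x\in\g$.
\end{lemma}

\begin{proof}
Let $E:Q\to k$ be the coefficient of $x_1\cdots x_n$. Then $E(yw)=\chi(y)E(w)$ for $y\in\g_{\ol0}$. If $x_J$ is a longest monomial occurring in $w\neq0$, then $E(x_{J^c}w)$ is, up to sign, its coefficient. Thus $w\mapsto(E(x_Iw))_I$ is an injective, hence bijective, map $Q\to k^{2^n}$.

Choose $\ol v$ with $E(x_I\ol v)=\chi(x_I)$ for all $I$. As $\UU\g=\sum_I\UU\g_{\ol0}\,x_I$, we get $E(u\ol v)=\chi(u)$ for all $u\in\UU\g$. Therefore $E(x_I(x\ol v-\chi(x)\ol v))=0$ for all $I$, and so $x\ol v=\chi(x)\ol v$. These relations and $E(\ol v)=1$ persist when $\ol v$ is replaced by its component of parity $n$. Now expand $\ol v$ in the basis $\hat x_I$.
\end{proof}

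\begin{definition}
Let $D=k\ol v$, a one-dimensional submodule of $Q$, and let $T_\g=v_\g*1$.
\end{definition}

Since $\g_{\ol0}*1=0$, the map $u\mapsto u*1$ factors through $Q$. Hence
\begin{equation}\label{inv}
x*T_\g=\chi(x)T_\g\qquad(x\in\g).
\end{equation}

\subsection{The trace identity}

\begin{lemma}\label{trace}
For every module $M$ and every $f\in\End(M)$, we have $\tr(T_\g f)=\tr(v_\g\cdot f)$.
\end{lemma}

\begin{proof}
For odd $x$ and homogeneous $a$ and $f$, we claim that
\[
\tr((x*a)f)=(-1)^{\ol a}\tr(a(x\cdot f)).
\]
If $\ol a=\ol f$, both operators are odd and have trace zero. Otherwise $x\cdot f=xf+(-1)^{\ol a}fx$, and both sides equal $\tr(xaf)+(-1)^{\ol a}\tr(axf)$. Applying the claim $r$ times gives
\[
\tr\big((x_{i_1}\cdots x_{i_r}*1)f\big)=(-1)^{r(r-1)/2}\tr\big((x_{i_r}\cdots x_{i_1})\cdot f\big).
\]
The sign is that of the permutation reversing $r$ letters. So antisymmetrizing gives $\tr((\hat x_I*1)f)=\tr(\hat x_I\cdot f)$, and the lemma follows by linearity.
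\end{proof}

\subsection{Projectivity criterion}

\begin{prop}\label{crit}\
\begin{enumerate}
\item If $M\neq0$ is projective, then $T_\g M\neq0$.
\item If $L$ is simple and $T_\g L\neq0$, then $L$ is projective and $T_\g$ is invertible on $L$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The functor $N\mapsto\Hom_G(N,\End(M)\otimes D)\cong\Hom_G(M,N^*\otimes M\otimes D)$ is exact. So the morphism $D\to\End(M)\otimes D$ given by $\ol v\mapsto\id\otimes\ol v$ extends to $Q$. Let $f\otimes\ol v$ be the image of $1$. Since $v_\g$ is a polynomial in odd elements, and these kill $D$, the image of $\ol v$ is $(v_\g\cdot f)\otimes\ol v$. Thus $v_\g\cdot f=\id$, and Lemma \ref{trace} gives $\tr(T_\g f)=\dim M\neq0$.

(2) The operator $\delta$ is even and $\g_{\ol0}$-invariant, so it defines a morphism
\[
\mu:Q\otimes L\to L,\qquad u\otimes w\mapsto(u\cdot\delta)(w).
\]
By \eqref{delta}, $\mu(\ol v\otimes w)=T_\g\delta w$. Hence $\mu$ restricts to a nonzero morphism of simple modules $D\otimes L\to L$, which must be an isomorphism. So $T_\g$ is invertible on $L$, and $L$ is a direct summand of the projective module $Q\otimes L$.
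\end{proof}

\section{The projectivity polynomial}

Let $y_1,\dots,y_m$ be a basis of $\h_{\ol1}$. The ordered monomials $y_I$ form a basis of $\UU\h$ over its central subalgebra $S(\h_{\ol0})$.

\begin{definition}
Put $t=HC(T_\g)$, and let $q\in S(\h_{\ol0})$ be the coefficient of $y_1\cdots y_m$ in $t$. Define
\[
d=\det\big([y_i,y_j]\big)\in S(\h_{\ol0}),\qquad p_{G,B}=q\,d,
\]
where $d=1$ if $m=0$.
\end{definition}

The factors $q$ and $d$ correspond to $p_1$ and $b_H$ in \cite{She}. A change of basis of $\h_{\ol1}$ multiplies each of them by a nonzero constant. For $q$, this is because it records the image of $t$ in the top graded piece $S(\h_{\ol0})\otimes\Lambda^m\h_{\ol1}$.

\subsection{Degree bound}

\begin{lemma}\label{degree}
We have $\deg q\leq\dim\n_{\ol1}$, and hence $\deg p_{G,B}\leq\dim\b_{\ol1}$.
\end{lemma}

\begin{proof}
Give degree $0$ to $\n^-$, degree $1$ to $\h_{\ol1}$, and degree $2$ to $\h_{\ol0}$ and $\n$. Since $[\n^-,\n^-+\h_{\ol1}]\sub\n^-$, the degree of a bracket is at most the sum of the degrees. So rewriting a product in PBW order does not raise its degree, and neither does $HC$.

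Now $\hat x_I*1$ is a combination of rearrangements of $x_I$, in which no basis vector occurs twice. Hence $T_\g$, and with it $t$, has degree at most $2\dim\n_{\ol1}+m$. The term $q\,y_1\cdots y_m$ has degree $2\deg q+m$, which gives the first bound. The second follows from $\deg d\leq m$.
\end{proof}

\subsection{Action on the highest weight space}

\begin{lemma}\label{clifford}
The element $t$ is invertible on $L_\lambda$ if and only if $p_{G,B}(\lambda)\neq0$.
\end{lemma}

\begin{proof}
We may take the $y_i$ orthogonal for the form $\lambda([-,-])$. The action of $\UU\h$ on $L_\lambda$ factors through the Clifford algebra
\[
C=\UU\h/(h-\lambda(h):h\in\h_{\ol0}),
\]
which has basis $y_I$ and in which distinct $y_i$ anticommute. In $C$, the element $y_i*y_I=y_iy_I+(-1)^{|I|}y_Iy_i$ equals $0$ if $i\in I$, and equals $\pm2y_{I\cup\{i\}}$ otherwise. By \eqref{inv} we have $y_i*t=HC(y_i*T_\g)=0$. So every monomial in the image of $t$ contains every $y_i$. Therefore, in $C$,
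\[
t=q(\lambda)\,y_1\cdots y_m\qquad\text{and}\qquad t^2=\pm2^{-m}q(\lambda)^2d(\lambda).
\]
This scalar is nonzero exactly when $p_{G,B}(\lambda)$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L=L_B(\lambda)$. If $L$ is not projective, then $T_\g L=0$ by Proposition \ref{crit}, so $tL_\lambda=0$ by \eqref{hc}.

If $L$ is projective, then $T_\g$ is invertible on $L$ by the same proposition. By \eqref{inv}, $T_\g$ shifts all weights by $\chi|_{\h_{\ol0}}$, and this shift must be zero since $L$ is finite-dimensional. So $T_\g$ preserves $L_\lambda$, where it agrees with $t$ by \eqref{hc}.

Thus $L$ is projective if and only if $t$ is invertible on $L_\lambda$. Lemmas \ref{clifford} and \ref{degree} finish the proof.
\end{proof}

\section{The operator $T_\g$ on indecomposable modules}

\begin{proof}[Proof of Theorem \ref{indec}]
Let $M$ be indecomposable with $T_\g M\neq0$. We show that $M$ is projective. The functional $\phi(f)=\tr(T_\g f)$ on $\End(M)$ is nonzero, and \eqref{inv} gives $\phi(y\cdot f)=-\chi(y)\phi(f)$ for $y\in\g_{\ol0}$. By complete reducibility there is an $f$, of the same parity as $T_\g$, with $\phi(f)\neq0$ and $y\cdot f=-\chi(y)f$ for all $y\in\g_{\ol0}$.

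The vector $f\otimes\ol v$ is then even and $\g_{\ol0}$-invariant. It defines a morphism $Q\to\End(M)\otimes D$, which sends $\ol v$ to $F\otimes\ol v$ with $F=v_\g\cdot f$. Equivariance on $D$ says that $F$ is a $G$-endomorphism of $M$. By Lemma \ref{trace}, $\tr F=\phi(f)\neq0$. So $F$ is not nilpotent, and it is invertible by Fitting's lemma. The associated morphism $Q\otimes M\to M\otimes D$ restricts on $D\otimes M$ to the braiding followed by $F\otimes\id_D$, which is an isomorphism. Hence $D\otimes M$ is a summand of $Q\otimes M$, and $M$ is projective.

Now let $P$ be an indecomposable projective module. Projective and injective $G$-modules coincide \cite{Ser}, so $P$ has simple top and simple socle. Each of $\rad P$ and $P/\soc P$ is therefore zero or indecomposable. Neither is a nonzero projective, since it would split off from $P$. By the first part, $T_\g\rad P=0$ and $T_\g P\sub\soc P$. By \eqref{inv}, the kernel and image of $T_\g$ are submodules. As $T_\g P\neq0$ by Proposition \ref{crit}, they are $\rad P$ and $\soc P$.
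\end{proof}

\section{Distributions on a supersymmetric space}\label{sec_symm}

Here $G$ is any connected affine supergroup with an involution $\theta$, and $(G^\theta)^0\sub K\sub G^\theta$. Let $\g=\k\oplus\p$ be the eigenspace decomposition. Let $K'$ be the subgroup with $K'_0=K_0$ and Lie superalgebra $\k'=\k_{\ol0}\oplus\p_{\ol1}$. We use the standard identifications
\[
\Dist(G/K,eK)=\UU\g/\UU\g\,\k,\qquad V:=\Dist(G_0/K_0,eK_0)=\UU\g_{\ol0}/\UU\g_{\ol0}\,\k_{\ol0},
\]
given by applying the enveloping algebra to evaluation at the base point. They hold because $G/K$ is smooth with tangent space $\g/\k$, so that both sides of the first have associated graded $S(\g/\k)$, and likewise for the second.

The following is Theorem 1.1 of \cite{She}. The proof is Gorelik's argument for $G\times G/G$ in \cite[\S3]{Gor}, carried over to a general pair.

\begin{thm}
Multiplication gives an isomorphism of $K'$-modules
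\[
\Ind_{\k_{\ol0}}^{\k'}V\to\Dist(G/K,eK).
\]
If $K_0$ acts trivially on $\Lambda^{top}\p_{\ol1}$, then $z\mapsto v_{\k'}z$ is a linear isomorphism $V^{K_0}\to\Dist(G/K,eK)^{K'}$.
\end{thm}

\begin{proof}
The map $u\otimes z\mapsto uz$ is equivariant for $\k'$ and for $K_0$. Order a basis of $\g$ by listing $\p_{\ol1}$, then $\p_{\ol0}$, then $\k$. By PBW, the products of a monomial in $\p_{\ol1}$ with a monomial in $\p_{\ol0}$ form a basis on each side. This proves the first claim.

The proof of Lemma \ref{v} used only that $\chi$ is a character extending that of the top exterior power of the odd part. So under our hypothesis it applies to $\k'$, with $\chi$ the counit, and provides $v_{\k'}$. Write $\Ind_{\k_{\ol0}}^{\k'}V=\bigoplus_Ix_I\otimes V$, where the $x_i$ now form a basis of $\p_{\ol1}$. The top coefficient $E_V:\Ind_{\k_{\ol0}}^{\k'}V\to V$ is $K_0$-equivariant.

The map $E_V$ is injective on $\k'$-invariants. Indeed, if $x_J$ is a longest monomial in an invariant $w\neq0$, then $E_V(x_{J^c}w)\neq0$, which forces $J^c=\emptyset$. For $z\in V^{K_0}$, the vector $v_{\k'}\otimes z$ and all its $K_0$-translates are $\k'$-invariant with top coefficient $z$, so they coincide. Thus $z\mapsto v_{\k'}\otimes z$ maps $V^{K_0}$ into the $K'$-invariants, and $E_V$ is its inverse.
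\end{proof}

\end{document}
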